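# On the plug-in property: optimal estimation in weak and strong topologies for every Donsker and every pregaussian class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density estimator has the plug-in property for a class $\mathcal F$ if it is optimal in a strong norm and its integrals estimate $(Pf)_{f\in\mathcal F}$ efficiently. This is known for various pairs of an estimator and a class. We show that it can be achieved in general. Given any class $\mathcal F$ and any density estimator, we construct a new estimator whose $L^1$ error is at most twice the original error, plus a term barely larger than $n^{-1/2}$. It lies within $o_P(n^{-1/2})$ of the empirical measure, uniformly over $\mathcal F$, for every $P$ for which $\mathcal F$ is $P$-Donsker. No smoothness or entropy condition is imposed. For bounded densities it suffices that $\mathcal F$ be pregaussian, and this yields a characterization: over a Hölder ball, a minimax density estimator that is efficient in $\ell^\infty(\mathcal F)$ exists if and only if $\mathcal F$ is pregaussian. The factor two is optimal in $L^1$ and becomes one in $L^2$. No linear estimator achieves these results, even for a union of unit balls of reproducing kernel Hilbert spaces.

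## 1. Introduction

Let $X_1,\dots,X_n$ be an i.i.d. sample from a probability measure $P$, with empirical measure $\mathbb P_n$. An estimator of $P$ can be judged in a weak distance
$$\|Q-P\|_{\mathcal F}=\sup_{f\in\mathcal F}|Qf-Pf|,$$
in which $\mathbb P_n$ is efficient when $\mathcal F$ is a Donsker class. It can also be judged in a strong distance, such as the $L^1$ distance between densities, in which $\mathbb P_n$ is useless. Bickel and Ritov [3] asked when one estimator $\tilde P_n$ can attain the minimax rate in the strong distance and also satisfy the uniform central limit theorem
$$\sqrt n(\tilde P_n-P)\rightsquigarrow G_P\quad\text{in }\ell^\infty(\mathcal F),\tag{1.1}$$
where $G_P$ is the $P$-Brownian bridge. They showed that this *plug-in property* is attainable for the indicators of quadrants, and that even a weak form of it is impossible for the class of all functions bounded by one.

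The ground between these extremes has been explored case by case. Smoothed empirical processes over translation invariant classes were studied by Yukich [22] and van der Vaart [20]. The plug-in property was proved for maximum likelihood estimators by Nickl [13] and Söhl [15], and for kernel and wavelet estimators by Giné and Nickl [9–11]. The classes there include Hölder, Sobolev, Lipschitz and bounded variation balls, mostly on the line. Sriperumbudur [16] treated kernel density estimators on $\mathbb R^d$ and unions of unit balls of smooth, translation invariant reproducing kernel Hilbert spaces (RKHSs). These results use specific regularity of the density and of $\mathcal F$ to show that the bias is $o(n^{-1/2})$.

Some pregaussian classes that are not Donsker were reached by Radulović and Wegkamp [14] and in [9]. Mendelson and Zinn [12] showed that a truncated empirical process converges over every pregaussian class, and Bartl and Mendelson [2] obtained related finite-sample bounds. Those two constructions need information about the geometry of $\mathcal F$ in $L^2(P)$, and they do not estimate a density.

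The main contribution of this paper is to show that the plug-in problem has a general solution.

- Theorem 4.1 starts from an arbitrary class and an arbitrary *pilot* estimator $\hat p_n$. It produces one estimator that satisfies (1.1) for **every** $P$ for which $\mathcal F$ is $P$-Donsker. If $P$ has a density $p$, then with high probability
$$\|\tilde p_n-p\|_1\le2\|\hat p_n-p\|_1+4r_n+n^{-1},$$
where $\sqrt n\,r_n\to\infty$ as slowly as we please. The rates and the adaptivity of the pilot are therefore retained.
- Theorem 4.2 extends this, for bounded densities and any strong loss, to **every pregaussian class**.
- Corollary 4.3 deduces that, over the usual smoothness classes, an efficient minimax plug-in estimator exists **if and only if** $\mathcal F$ is pregaussian.

Propositions 5.1 and 5.2 show that the estimator has to be nonlinear and that the factor two cannot be reduced.

The estimator is the projection of the pilot, in the strong distance, onto a $\|\cdot\|_{\mathcal F}$-ball around $\mathbb P_n$. Selecting a measure compatible with two estimators is an idea from [3]. The difficulty is that efficiency requires a radius $o(n^{-1/2})$, and such a ball does not contain $P$. We show that it does contain a measure whose likelihood ratio to $P$ is nearly one. A related overfitting effect of trimming appears in Álvarez-Esteban et al. [1]. The necessary radius depends on $P$, and $\sqrt n$ times this radius can tend to zero arbitrarily slowly, so it must be learned from the data. We learn it by asking how well a slight reweighting of one block of the sample imitates another block. Convex duality and an inequality of Feige [8] make this calibration valid for every $P$ and every class with an integrable envelope.

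Section 2 fixes notation. Section 3 constructs the radius, Section 4 contains the main results, and Section 5 discusses sharpness and applications. The remaining proofs are in Section 6.

## 2. Definitions and notation

Let $(\mathcal X,\mathcal A)$ be a measurable space with a $\sigma$-finite measure $\mu$. A *density* is a probability density with respect to $\mu$. Measures are written in upper case and their densities in lower case, and $\|\cdot\|_\theta$ is the norm of $L^\theta(\mu)$.

The bridge $G_P$ is the centered Gaussian process with covariance $\operatorname{Cov}_P(f,g)$. A class $\mathcal F\subset L^2(P)$ is *$P$-pregaussian* if $G_P$ has a tight version in $\ell^\infty(\mathcal F)$. It is *$P$-Donsker* if, in addition, $\sqrt n(\mathbb P_n-P)\rightsquigarrow G_P$. Weak convergence is understood as in [21].

In Sections 3 and 4.1, $\mathcal F$ is a countable class of measurable functions whose envelope $F=\sup_{\mathcal F}|f|$ is finite everywhere. This covers every class with a finite envelope and a countable pointwise dense subclass, since the two give the same distance between measures that integrate $F$. If $\mathcal F$ is $P$-Donsker, then $PF<\infty$ [21, Lemma 2.3.9].

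We use two neighborhoods of $P$, both consisting of probability measures:
$$\mathcal N_r(P)=\{Q:(1-r)P\le Q\le(1+r)P\},\qquad\mathcal N_r^+(P)=\{Q:Q\le(1+r)P\}.$$
Every $Q\in\mathcal N_r^+(P)$ satisfies $\|q-p\|_1\le2r$.

A *pilot* $\hat P_n$ is any estimator. It may be signed, and it may use the whole sample. A *loss* $\rho$ is any metric, possibly infinite or dependent on $n$, on a set containing the densities and the values of the pilot. We put
$$\omega(P,r)=\sup\{\rho(Q,P):Q\in\mathcal N_r(P)\}.$$
For the $L^\theta$ loss, $\omega(P,r)\le r\|p\|_\theta$.

Throughout, $r=r_n\in[n^{-1/2},1/2]$ is a fixed sequence with $\sqrt n\,r_n\to\infty$. For example, $r_n=n^{-1/2}\log n$ for large $n$.

Our estimators are near-minimizers of $\rho(\cdot,\hat P_n)$. All bounds hold for every choice of near-minimizer on measurable events, and probabilities and expectations are outer ones where necessary. If $\mathcal A$ is countably generated and $\rho$ is an $L^\theta$ distance with $\theta<\infty$, a measurable choice is obtained by searching a countable dense set of candidates.

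## 3. Reweighting the sample and $\|\cdot\|_{\mathcal F}$

### 3.1. Preliminaries

Let $\mathcal H$ be the countable set of rational convex combinations of elements of $\mathcal F\cup(-\mathcal F)$. The first lemma is a form of the Neyman–Pearson lemma combined with the minimax theorem. It is proved in Section 6.1.

**Lemma 3.1.** *Let $P$ and $\nu$ be probability measures that integrate $F$, and let $0\le a<1<b$. Let $\mathcal Q$ be the set of probability measures with $aP\le Q\le bP$, and put $\phi_c(y)=c+b(y-c)_+-a(c-y)_+$. Then, for $f\in\mathcal H$,*
$$\max_{Q\in\mathcal Q}Qf=\min_{c\in\mathbb R}P\phi_c(f),\tag{3.1}$$
*and the minimum is attained at some $c$ with $|c|\le\sup|f|$. Moreover,*
$$\min_{Q\in\mathcal Q}\|\nu-Q\|_{\mathcal F}=\sup_{f\in\mathcal H}\Big\{\nu f-\max_{Q\in\mathcal Q}Qf\Big\}.\tag{3.2}$$

The second is a special case of Feige [8, Theorem 1].

**Lemma 3.2.** *If $Y_1,\dots,Y_m$ are i.i.d., nonnegative and integrable, then*
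$$\Pr\Big(\frac1m\sum_{i=1}^mY_i\le\Big(1+\frac1m\Big)\mathbb EY_1\Big)\ge\frac1{13}.$$

### 3.2. A data-driven radius

For $2\le k\le\sqrt n/4$, split the sample into $k$ consecutive blocks of sizes $n_i\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$. Then
$$n_i\ge n/(2k)\ge2/r.\tag{3.3}$$
Let $\mathbb P^{(1)},\dots,\mathbb P^{(k)}$ be the empirical measures of the blocks, and define
$$D_k=\max_{i\ne j}\ \min_{Q\in\mathcal N_r(\mathbb P^{(j)})}\|\mathbb P^{(i)}-Q\|_{\mathcal F}.$$
By Lemma 3.1, $D_k$ is measurable. It controls the unobservable distance from $\mathbb P_n$ to a neighborhood of $P$.

**Proposition 3.3.** *Let $PF<\infty$. Each of the following holds with probability at least $1-k(12/13)^{k-1}$.*

*(a) Some $Q\in\mathcal N^+_{2r}(P)$ satisfies $\|Q-\mathbb P_n\|_{\mathcal F}\le D_k$.*

*(b) Provided $F\le B$, some $Q\in\mathcal N_r(P)$ satisfies $\|Q-\mathbb P_n\|_{\mathcal F}\le D_k+6Bk/n$.*

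*Proof.* In case (a), put $\mathcal Q=\mathcal N_{2r}^+(P)$ and $\beta_k=0$. In case (b), put $\mathcal Q=\mathcal N_r(P)$ and $\beta_k=6Bk/n$. Let $\xi_i=\min_{Q\in\mathcal Q}\|\mathbb P^{(i)}-Q\|_{\mathcal F}$. The set $\mathcal Q$ is convex and $\mathbb P_n$ is a convex combination of the $\mathbb P^{(i)}$. It therefore suffices to show that, for each $i$,
$$\Pr(\xi_i>D_k+\beta_k)\le(12/13)^{k-1}.\tag{3.4}$$

Fix $\epsilon>0$. By (3.2), we can choose $f\in\mathcal H$, as a measurable function of block $i$ alone, such that
$$\mathbb P^{(i)}f-S>\xi_i-\epsilon,\qquad\text{where }S=\max_{Q\in\mathcal Q}Qf.$$
Let $c$ attain the minimum in (3.1). Condition on block $i$, so that $f$ and $c$ are fixed and the other blocks are independent. We claim that, for each $j\ne i$, with probability at least $1/13$,
$$Q'f\le S+\beta_k\quad\text{for all }Q'\in\mathcal N_r(\mathbb P^{(j)}).\tag{3.5}$$

In case (a), $S=c+(1+2r)Ph$ with $h=(f-c)_+$. By Lemma 3.2 and (3.3), $\mathbb P^{(j)}h\le(1+r/2)Ph$ with probability at least $1/13$. On this event,
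$$Q'f\le c+(1+r)\mathbb P^{(j)}h\le c+(1+2r)Ph=S.$$

In case (b), $\phi_c(y)=y+r|y-c|$ and $S=P\phi_c(f)$. The function $B+\phi_c(f)$ takes values in $[0,3B]$. By Lemma 3.2, $\mathbb P^{(j)}\phi_c(f)\le S+3B/n_j\le S+\beta_k$ with probability at least $1/13$. Also $Q'f\le\mathbb P^{(j)}\phi_c(f)$, by (3.1) applied to $\mathbb P^{(j)}$. This proves the claim.

With probability at least $1-(12/13)^{k-1}$, (3.5) holds for some $j\neq i$. Then
$$D_k\ge\mathbb P^{(i)}f-S-\beta_k>\xi_i-\epsilon-\beta_k.$$
Letting $\epsilon\downarrow0$ gives (3.4). ∎

Two blocks are typically at distance of order $n^{-1/2}$. The next result, proved in Section 6.2, says that reweighting removes all but a vanishing fraction of this distance. We allow the law and the class to depend on $n$.

Let the sample be drawn from $P_{(n)}$, and let the class be $\{f_{n,t}:t\in T\}$ with $T$ countable. We say that **condition (C)** holds if there are a law $P$ and a $P$-pregaussian class $\{f_t:t\in T\}$ with the following property. Whenever $\mathbb P_n'$ is the empirical measure of $m_n\le n$ draws from $P_{(n)}$, with $\liminf m_n/n>0$,

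- **(C1)** $\big(\sqrt{m_n}(\mathbb P'_n-P_{(n)})f_{n,t}\big)_t\rightsquigarrow(G_Pf_t)_t$ in $\ell^\infty(T)$;
- **(C2)** $\sup_t|\operatorname{Cov}_{\mathbb P'_n}(f_{n,t},g)-\operatorname{Cov}_P(f_t,g)|\to0$ in probability for every bounded measurable $g$.

A fixed $P$-Donsker class $\mathcal F$ satisfies (C) with $P_{(n)}=P$. Indeed, (C1) is the definition, and (C2) holds because $\{fg:f\in\mathcal F\}$ is again Donsker [21, Example 2.10.10].

**Proposition 3.4.** *Under (C), $\sqrt n\,D_k\to0$ in probability for each fixed $k$.*

It remains to choose $k$. Fix $\delta\in(0,1)$ and $k_0\ge2$ with $\sum_{k\ge k_0}k(12/13)^{k-1}\le\delta$, and let $n\ge16k_0^2$. With $\beta_k$ as in the proof of Proposition 3.3, put
$$\Delta^{(k)}=D_k+\beta_k+1/n.$$
Let $\hat k$ be the largest $k\in[k_0,\sqrt n/4]$ with $\sqrt n\,\Delta^{(k)}\le1/k$, and let $\hat k=k_0$ if there is none. Our radius is
$$\Delta_n=\Delta^{(\hat k)}.$$

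**Theorem 3.5.** *If $PF<\infty$, there is an event $E_n$ of probability at least $1-\delta$ on which $\|Q-\mathbb P_n\|_{\mathcal F}<\Delta_n$ for some $Q$. This $Q$ belongs to $\mathcal N_{2r}^+(P)$ in case (a) and to $\mathcal N_r(P)$ in case (b).*

*Suppose that (C) holds and, in case (b), that $B=B_n=o(\sqrt n)$. Then $\Pr(E_n)\to1$, and $\sqrt n\,\Delta_n\to0$ in probability.*

*Proof.* Let $E_n$ be the event that the conclusion of Proposition 3.3 holds for $k=\hat k$. For each $l\ge k_0$, a union bound gives
$$\Pr(E_n^c)\le\Pr(\hat k<l)+\sum_{k\ge l}k(12/13)^{k-1}.$$
Taking $l=k_0$ proves the first assertion. Under the further hypotheses, $\sqrt n\,\Delta^{(l)}\to0$ in probability for each fixed $l$. Hence, with probability tending to one, $\hat k\ge l$ and $\sqrt n\,\Delta_n\le1/l$. Now let $l\to\infty$. ∎

## 4. Main results

Given a nonempty convex set $\mathcal C$ of densities, a *projection* of the pilot on $\mathcal C$ is any $\tilde P_n\in\mathcal C$ with
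$$\rho(\tilde P_n,\hat P_n)^2\le\inf_{Q\in\mathcal C}\rho(Q,\hat P_n)^2+n^{-2}.$$
For every $Q\in\mathcal C$, the triangle inequality gives
$$\begin{aligned}\rho(\tilde P_n,\hat P_n)&\le\rho(\hat P_n,P)+\rho(Q,P)+n^{-1},\\ \rho(\tilde P_n,P)&\le2\rho(\hat P_n,P)+\rho(Q,P)+n^{-1}.\end{aligned}\tag{4.1}$$
For the $L^2$ loss, with $p,q,\hat p_n\in L^2$, more is true. Let $\pi$ be the exact projection of $\hat p_n$ on the closure of $\mathcal C\cap L^2$. Then $\|\tilde p_n-\pi\|_2\le1/n$ and $\|\pi-q\|_2\le\|\hat p_n-q\|_2$. Hence
$$\|\tilde p_n-p\|_2\le\|\hat p_n-p\|_2+2\|q-p\|_2+n^{-1}.\tag{4.2}$$

### 4.1. Donsker classes

**Theorem 4.1.** *Let $\mathcal F$ be any class as in Section 2, let $\hat P_n$ be any pilot, and let $\delta\in(0,1)$. There are estimators $\tilde P_n$, taking values in the probability measures, with the following properties.*

*(i) For every $P$ for which $\mathcal F$ is $P$-Donsker, $\|\tilde P_n-\mathbb P_n\|_{\mathcal F}=o_P(n^{-1/2})$. In particular, (1.1) holds. The measure $P$ need not have a density.*

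*(ii) For every $n\ge n_0(\delta)$ and every $P\ll\mu$ with $PF<\infty$, with probability at least $1-\delta$, the estimator has a density and*
$$\|\tilde p_n-p\|_1\le2\|\hat p_n-p\|_1+4r_n+n^{-1}.\tag{4.3}$$
*If $\mathcal F$ is $P$-Donsker, this probability tends to one.*

*If $\mathcal F$ is uniformly bounded, then for any loss $\rho$ there are estimators satisfying (i) and (ii) with (4.3) replaced by*
$$\rho(\tilde P_n,P)\le2\rho(\hat P_n,P)+\omega(P,r_n)+n^{-1}.\tag{4.4}$$
*For the $L^2$ loss, they also satisfy, on the same event,*
$$\|\tilde p_n-p\|_2\le\|\hat p_n-p\|_2+2r_n\|p\|_2+n^{-1}.\tag{4.5}$$

*Proof.* Put $n_0=16k_0^2$. Take $\Delta_n$ from case (a) of Theorem 3.5 for the first statement, and from case (b) for the bounded class. Let
$$\mathcal C_n=\{Q:\ Q\text{ has a density},\ QF<\infty,\ \|Q-\mathbb P_n\|_{\mathcal F}<\Delta_n\}.$$
Let $\tilde P_n$ be a projection of the pilot on $\mathcal C_n$, and let $\tilde P_n=\mathbb P_n$ if $\mathcal C_n$ is empty.

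In both cases $\|\tilde P_n-\mathbb P_n\|_{\mathcal F}\le\Delta_n$. A Donsker class satisfies (C), so Theorem 3.5 gives (i).

If $P\ll\mu$ and $PF<\infty$, then on $E_n$ the measure $Q$ of Theorem 3.5 belongs to $\mathcal C_n$. In case (a) it satisfies $\|q-p\|_1\le4r_n$. In case (b) it satisfies $\rho(Q,P)\le\omega(P,r_n)$. Now apply (4.1) and (4.2). ∎

**Remark 4.1.** (i) Whenever the error of the pilot is of larger order than $n^{-1/2}$, the additive terms are negligible for a suitable $r_n$. They cannot be made $O(n^{-1/2})$. To see this, let $P$ be uniform on $[0,1]$, let $\hat p_n=p$, and let $\mathcal F$ consist of the half-lines. If $\|\tilde p_n-p\|_1=O_P(n^{-1/2})$ and (1.1) both held, the Brownian bridge would have paths of bounded variation.

(ii) The unit ball of a separable RKHS with a bounded measurable kernel is Donsker for every $P$, by the central limit theorem in Hilbert space. Theorem 4.1 thus applies to every such kernel, including the Laplacian kernel in any dimension. The differentiability, translation invariance and higher order smoothing used in [16, Theorems 4.1–4.3] are not needed. The theorem applies equally to the kernel families of [16, Theorem 4.3] and to every pointwise measurable Vapnik–Červonenkis class of sets.

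### 4.2. Pregaussian classes

In this section $\mu$ is a probability measure, $\mathcal F\subset L^2(\mu)$ need not be countable or have a finite envelope, and
$$\mathcal P_M=\{P:P\le M\mu\}.$$
We say that (1.1) holds *uniformly* over a model if the bounded Lipschitz distance between the laws of its two sides tends to zero uniformly. The next theorem is proved in Section 6.3.

**Theorem 4.2.** *Let $\mathcal F$ be $\mu$-pregaussian, let $\hat P_n$ be any pilot, and let $\rho$ be any loss. There are density estimators $\tilde P_n$ such that the following hold for every $M<\infty$.*

*(i) If the sample is drawn from $P_{(n)}\in\mathcal P_M$ and $P_{(n)}\to P$ setwise, then $\sqrt n(\tilde P_n-P_{(n)})\rightsquigarrow G_P$ in $\ell^\infty(\mathcal F)$. Moreover, (1.1) holds uniformly over $\mathcal P_M$.*

*(ii) The bound (4.4), and for the $L^2$ loss also (4.5), holds with probability tending to one uniformly over $\mathcal P_M$.*

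Call a model $\mathcal P\subset\mathcal P_M$ *full* if there is a linear space $\mathcal G$ of bounded centered functions, dense in the centered subspace of $L^2(\mu)$, such that $(1+tg)\mu\in\mathcal P$ for each $g\in\mathcal G$ and all sufficiently small $|t|$. The densities in a Hölder ball on $[0,1]^d$ form a full model if the radius exceeds the norm of the constant $1$.

An estimator $T_n$ with values in $\ell^\infty(\mathcal F)$ is *regular* if, under $P_{n,g}=(1+g/\sqrt n)\mu$, the sequence $\sqrt n(T_n-P_{n,g})$ converges to a tight limit that does not depend on $g\in\mathcal G$. For $1\le\theta\le\infty$, let
$$R_n=\inf_{\hat p_n}\sup_{P\in\mathcal P}\big(\mathbb E\|\hat p_n-p\|_\theta^2\big)^{1/2}$$
be the minimax risk over density estimators.

**Corollary 4.3.** *Let $\mathcal P$ be a full model with $\sqrt n\,R_n\to\infty$, and let $\mathcal F$ be bounded in $L^2(\mu)$. The following are equivalent.*

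*(a) $\mathcal F$ is $\mu$-pregaussian.*

*(b) There is a regular estimator of $(Pf)_{f\in\mathcal F}$.*

*(c) There is a density estimator that is regular, satisfies (1.1) uniformly over $\mathcal P$, and has maximal $L^\theta$ risk at most $(2+o(1))R_n$. For $\theta=2$, its maximal risk is $(1+o(1))R_n$.*

So whenever regular estimation in $\|\cdot\|_{\mathcal F}$ is possible at all, it can be done efficiently by a minimax density estimator. In $L^2$, even the sharp minimax constant is kept. The proof is in Section 6.4.

**Remark 4.2.** (i) Theorem 4.2 covers classes over which $\mathbb P_n$ is not consistent, such as the unit ball of the Besov space $B^s_{1,1}([0,1]^d)$ with $d/2<s<d$. Besov classes were treated in [9] under smoothness conditions on $p$. Here $p$ only has to be bounded.

(ii) Let $\mathcal F_1,\mathcal F_2,\dots$ be pregaussian, and choose $w_l>0$ with $\sum_lw_l\,\mathbb E\|G_\mu\|_{\mathcal F_l}<\infty$. Then $\bigcup_lw_l\mathcal F_l$ is pregaussian. One estimator therefore serves any countable list of pregaussian classes.

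## 5. Discussion

### 5.1. Linear estimators and the factor two

Could a kernel density estimator, with a well-chosen kernel and bandwidth, replace our construction? It cannot, even among classes of the type introduced in [16].

On the circle $[0,1)$, let $\mathcal F_0$ be the union of the unit balls of the RKHSs with kernels $\cos(2\pi j(x-y))/\log^2(j+2)$, $j\ge1$. Then
$$\|\nu\|_{\mathcal F_0}=\sup_{j\ge1}\frac{\big|\int e^{2\pi ijx}\,d\nu(x)\big|}{\log(j+2)}.$$
This distance metrizes weak convergence. By Hoeffding's inequality and a union bound over $j$, the class is Donsker for every $P$.

**Proposition 5.1.** *Let $s\ge1/2$, and let $\mathcal P$ be the densities in a ball of $C^s$ with the constant $1$ in its interior. Let $\hat p_n(y)=n^{-1}\sum_iL_n(y,X_i)$ with $L_n\in L^1([0,1)^2)$. Suppose that*
$$\sup_{P\in\mathcal P}\|\mathbb E\hat P_n-P\|_{\mathcal F_0}=O(n^{-1/2}).$$
*Then, under the uniform distribution and for large $n$,*
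$$\mathbb E\|\hat p_n-1\|_1\ge c\,n^{-1/2+1/(4s)}(\log n)^{-1/(2s)}.$$

This exceeds the minimax rate $n^{-1/2+1/(4s+2)}$ by a power of $n$. The hypothesis holds if $\hat P_n$ is uniformly root-$n$ consistent in expectation. When $\sup_{n,x}\int|L_n(y,x)|\,dy<\infty$, as for the usual kernel and linear wavelet estimators, uniform root-$n$ consistency in probability is enough, by Chebyshev's inequality.

The factor two in (4.3) is optimal, already for a single indicator and a constant pilot. A lower bound of the same kind arises in hypothesis selection; see Bousquet, Kane and Moran [4].

**Proposition 5.2.** *Let $\tilde p_n$ be measurable density estimators on $[0,1)$ that estimate $P([0,1/2))$ consistently at every density bounded by $2$. For each $c<2$, there are $\epsilon>0$ and densities $p_n\le2$ such that, when sampling from $p_n$,*
$$\Pr\big(\|\tilde p_n-p_n\|_1\ge c\|1-p_n\|_1+\epsilon\big)\to1.$$

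Both propositions are proved in Section 6.5.

### 5.2. Adaptation, nonlinear functionals and computation

The bound (4.3) compares the two errors on the same sample, so it transfers to $\tilde p_n$ every rate that the pilot attains in probability. One may take as pilot a kernel estimator with the universal bandwidth of Devroye and Lugosi [6]. This gives adaptive estimation in both topologies, as sought in [10] and [16, Section 5.2], for every Donsker class and in every dimension.

The same estimator also handles nonlinear functionals. Let $\mathcal F$ be a bounded $P$-Donsker class, let $\rho$ be an $L^\theta$ distance with $p\in L^\theta$, and let $r_n=o(n^{-1/4})$. Suppose that $\rho(\hat P_n,P)=o_P(n^{-1/4})$. Let $\Psi$ be any functional such that
$$\Psi(Q)-\Psi(P)=(Q-P)\psi+O(\rho(Q,P)^2)\quad\text{as }\rho(Q,P)\to0,$$
where $\psi$ is a multiple of an element of the absolutely convex hull of $\mathcal F$. By Theorem 4.1(i) and (4.4),
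$$\Psi(\tilde P_n)-\Psi(P)=(\mathbb P_n-P)\psi+o_P(n^{-1/2}).$$
Thus one correction removes the first order bias of all such functionals, without knowledge of their influence functions. This is the aim of the kernel debiasing method of Cho et al. [5], which builds on targeted maximum likelihood [19]. There the second order remainder of the updated estimator is controlled by assumption. Here the rate of the pilot is provably preserved.

For an RKHS ball, each minimization in $D_k$ is a finite quadratic program. The final projection is a convex problem for norm losses, but it is infinite-dimensional. Theorem 4.2 also requires a generic chaining of $\mathcal F$ in $L^2(\mu)$. We make no claim of computational efficiency for these steps, or of smoothness of $\tilde p_n$.

## 6. Proofs

### 6.1. Proof of Lemma 3.1

For $Q\in\mathcal Q$ and any $c$,
$$Qf-c=Q(f-c)\le bP(f-c)_+-aP(c-f)_+.$$
Let $w=(1-a)/(b-a)\in(0,1)$, and choose $c$ with $P(f>c)\le w\le P(f\ge c)$. Then $|c|\le\sup|f|$. Let $dQ/dP$ equal $b$ on $\{f>c\}$ and $a$ on $\{f<c\}$. On $\{f=c\}$, let it equal a constant in $[a,b]$ that makes the total mass one. This $Q$ gives equality, which proves (3.1).

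The set $\{dQ/dP:Q\in\mathcal Q\}$ is convex and weak\* compact in $L^\infty(P)$. The function $(Q,f)\mapsto\nu f-Qf$ is affine in each argument, and it is weak\* continuous in $Q$ because $f\in L^1(P)$. Fan's minimax theorem [7] gives (3.2) with the full convex hull of $\mathcal F\cup(-\mathcal F)$ in place of $\mathcal H$. By continuity in the coefficients, rational combinations give the same supremum. ∎

### 6.2. Proof of Proposition 3.4

Write $G=(G_Pf_t)_t$ and $v(g)=(\operatorname{Cov}_P(f_t,g))_t$. Since $\sup_t\operatorname{Var}_Pf_t<\infty$, the map $v:L^2(P)\to\ell^\infty(T)$ is linear and continuous. Let $V$ be the image of the bounded functions.

We first recall why $G\in\overline V$ almost surely. Let $(e_l)$ be an orthonormal basis of the closed span of the functions $f_t-Pf_t$, and let $\zeta_l=G_Pe_l$. Then
$$\mathbb E[G\mid\zeta_1,\dots,\zeta_L]=\sum_{l\le L}\zeta_l\,v(e_l).$$
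A tight Gaussian element is Bochner integrable, so this martingale converges to $G$ in norm. Each $v(e_l)$ lies in $\overline V$, which proves the assertion.

Fix $i\ne j$. By (C1) and independence of the blocks,
$$Z_n=\big(\sqrt n(\mathbb P^{(i)}-\mathbb P^{(j)})f_{n,t}\big)_t\rightsquigarrow\sqrt{2k}\,G.$$
Let $\epsilon>0$. By tightness, there are bounded functions $g_1,\dots,g_N$ such that the open $\epsilon$-balls around the points $v(g_l)$ together contain $\sqrt{2k}\,G$ with probability greater than $1-\epsilon$. By the portmanteau theorem,
$$\liminf_n\Pr\Big(\min_l\|Z_n-v(g_l)\|_\infty<\epsilon\Big)\ge1-\epsilon.$$

Put
$$Q_l=\big(1+n^{-1/2}(g_l-\mathbb P^{(j)}g_l)\big)\mathbb P^{(j)}.$$
Since $\sqrt n\,r_n\to\infty$, every $Q_l$ belongs to $\mathcal N_{r_n}(\mathbb P^{(j)})$ for large $n$. Moreover,
$$\sqrt n(\mathbb P^{(i)}-Q_l)f_{n,t}=Z_n(t)-\operatorname{Cov}_{\mathbb P^{(j)}}(f_{n,t},g_l).$$
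By (C2), the supremum over $t$ of the absolute value of the left side is at most $\|Z_n-v(g_l)\|_\infty+o_P(1)$. Since $\epsilon$ is arbitrary and there are finitely many pairs $(i,j)$, the result follows. ∎

### 6.3. Proof of Theorem 4.2

Constants do not affect differences of probability measures, so we may assume that $\mu f=0$ for $f\in\mathcal F$. Put $\ell_j=\log(j+1)$.

**Step 1: reduction to a sequence.** We use Talagrand's convex hull representation [17]. There are $u_j\in L^2(\mu)$ and coefficients $\alpha_j(f)\ge0$ such that
$$a_j:=\|u_j\|_2\sqrt{\ell_j}\to0,\qquad\sum_j\alpha_j(f)\le1,\qquad f=\sum_j\alpha_j(f)u_j\ \text{ in }L^2(\mu).\tag{6.1}$$

Here is a derivation from his characterization of sample continuity [18, Theorem 1.4.1]. That theorem provides sets $F_s\subset\mathcal F$, $s\ge0$, with $|F_s|\le2^{2^s}$ and
$$\lim_{S\to\infty}\sup_{f\in\mathcal F}\sum_{s\ge S}2^{s/2}\operatorname{dist}_{L^2(\mu)}(f,F_s)=0.$$
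It is stated for countable classes, and the bound passes to the closure by Fatou's lemma.

Let $\pi_sf$ be a nearest point to $f$ in $F_s$, let $\pi_{-1}f=0$, and let $h_s(f)=\pi_sf-\pi_{s-1}f$. The tails of $\sum_s2^{s/2}\|h_s(f)\|_2$ tend to zero uniformly in $f$. Hence there are $\lambda_s\uparrow\infty$ with
$$A=\sup_f\sum_s\lambda_s2^{s/2}\|h_s(f)\|_2<\infty.$$
List, level by level, the functions $Ah/(\lambda_s2^{s/2}\|h\|_2)$, where $h$ ranges over the nonzero values of $h_s(f)$. Pad the list with zeros if it is finite. Level $s$ has at most $2^{2^{s+1}}$ entries, so an index $j$ on this level has $\ell_j\le2^{s+2}$ and $a_j\le2A/\lambda_s$. Since $f=\sum_sh_s(f)$, this proves (6.1).

**Step 2: truncation.** This step follows the idea of Mendelson and Zinn [12]. Let
$$\chi(t)=\sup_j\mu\big(u_j^2\,1\{|u_j|>t\}\big).$$
Since $u_j\to0$ in $L^2(\mu)$, we have $\chi(t)\to0$ as $t\to\infty$. Define
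$$\eta_n=\max\{n^{-1/4},\chi(n^{1/4})^{1/2}\},\qquad\tau_{n,j}=\sqrt n\min\{\eta_n,a_j/\ell_j\},\qquad u_{n,j}=u_j1\{|u_j|\le\tau_{n,j}\}.$$
The class $\mathcal U_n=\{u_{n,j}:j\ge1\}$ is bounded by $B_n=\eta_n\sqrt n=o(\sqrt n)$, and $u_{n,j}\to u_j$ in $L^2(\mu)$ for each $j$. We claim that
$$\gamma_n:=\sqrt n\sup_j\|u_j-u_{n,j}\|_1\to0.\tag{6.2}$$
The set $\{|u_j|>\eta_n\sqrt n\}$ contributes at most $\chi(n^{1/4})/\eta_n\le\eta_n$. For $a_j>0$, the set $\{|u_j|>\sqrt n\,a_j/\ell_j\}$ contributes at most
$$\frac{\ell_j}{a_j}\,\mu\big(u_j^2\,1\{|u_j|>\sqrt n\,a_j/\ell_j\}\big).$$
This is at most $a_j$ for all $n$, and it tends to zero for fixed $j$. As $a_j\to0$, (6.2) follows.

**Step 3: the estimator.** Let $\Delta_n$ be the radius from case (b) of Theorem 3.5 for the class $\mathcal U_n$, with $\delta=1/2$. Put $M_n=(\gamma_n+1/n)^{-1/2}$, so that $M_n\to\infty$ and $M_n\gamma_n\to0$. Let $\tilde P_n$ be a projection of the pilot on
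$$\mathcal C_n=\{Q\in\mathcal P_{M_n}:\|Q-\mathbb P_n\|_{\mathcal U_n}<\Delta_n\},$$
and let $\tilde P_n=\mu$ if this set is empty. The construction does not involve $M$.

**Step 4: condition (C).** Let $P_{(n)}\in\mathcal P_M$ converge setwise to $P$. Since the densities are bounded by $M$, we have $P_{(n)}h\to Ph$ for every $h\in L^1(\mu)$. Let $\mathbb P_n'$ be based on $m\ge\kappa n$ draws, where $\kappa>0$, and let $|g|\le1$.

Under $P_{(n)}$, the variable $u_{n,j}g$ has variance at most $Ma_j^2/\ell_j$. Its absolute value is at most $\sqrt{m/\kappa}\,a_j/\ell_j$. Bernstein's inequality gives
$$\Pr\big(\sqrt m\,|(\mathbb P'_n-P_{(n)})(u_{n,j}g)|>\epsilon\big)\le2\exp\Big(-\frac{\epsilon^2\ell_j}{2Ma_j^2+2\epsilon a_j/\sqrt\kappa}\Big)\le\frac2{(j+1)^2}\tag{6.3}$$
for all $j\ge J$, where $J$ depends on $\epsilon$, $M$ and $\kappa$ but not on $n$. The same bound holds for $\Pr(|G_Qu_j|>\epsilon)$, for every $Q\in\mathcal P_M$. In particular, $(G_Pu_j)_j$ is a tight element of $c_0$.

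The finite-dimensional distributions of $\big(\sqrt m(\mathbb P_n'-P_{(n)})u_{n,j}\big)_j$ converge to those of $(G_Pu_j)_j$. This follows from Lindeberg's theorem, because the covariances converge and $B_n=o(\sqrt m)$. Together with (6.3) for $g=1$, this proves (C1). The same argument shows that $(G_{P_{(n)}}u_j)_j\rightsquigarrow(G_Pu_j)_j$.

By (6.3), and Chebyshev's inequality for $j<J$,
$$\sup_j|(\mathbb P_n'-P_{(n)})(u_{n,j}g)|\to0\quad\text{in probability}.$$
Also $\sup_j|P_{(n)}(u_{n,j}g)-P(u_jg)|\to0$, since the $j$th term tends to zero and is at most $2M\|u_j\|_2$. These two facts, applied to $g$ and to $1$, together with $\mathbb P'_ng\to Pg$ in probability, prove (C2).

**Step 5: conclusion.** By Theorem 3.5, along this sequence $\Pr(E_n)\to1$ and $\sqrt n\,\Delta_n\to0$ in probability. Once $M_n\ge3M/2$, the set $\mathcal C_n$ contains an element of $\mathcal N_{r_n}(P_{(n)})$ on $E_n$. Hence (4.1) and (4.2) give (4.4) and (4.5) on $E_n$. On the same event, (6.2) gives
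$$\sqrt n\sup_j\big|(\tilde P_n-P_{(n)})u_j-(\mathbb P_n-P_{(n)})u_{n,j}\big|\le\sqrt n\,\Delta_n+(M_n+M)\gamma_n.$$
The right side tends to zero in probability. By (C1),
$$\big(\sqrt n(\tilde P_n-P_{(n)})u_j\big)_j\rightsquigarrow(G_Pu_j)_j.$$

The map $x\mapsto\big(\sum_j\alpha_j(f)x_j\big)_{f\in\mathcal F}$ is a linear contraction from $\ell^\infty(\mathbb N)$ to $\ell^\infty(\mathcal F)$. The measures $\tilde P_n$, $P_{(n)}$ and $P$ have bounded densities. By (6.1), the map therefore sends the left side to $\sqrt n(\tilde P_n-P_{(n)})$, and the right side to a tight version of $G_P$ on $\mathcal F$. This proves the first assertion of (i). It also shows that $G_{P_{(n)}}\rightsquigarrow G_P$ in $\ell^\infty(\mathcal F)$.

Finally, every sequence in $\mathcal P_M$ has a setwise convergent subsequence, by weak compactness of the densities in $L^2(\mu)$. The bounded Lipschitz distance metrizes weak convergence to a tight limit [21, Section 1.12]. If either uniform statement failed, it would fail along a setwise convergent subsequence, contradicting what we have proved. ∎

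### 6.4. Proof of Corollary 4.3

*(a) implies (c).* Take a pilot with maximal risk $(1+o(1))R_n$, and choose $r_n=o(R_n)$ with $\sqrt n\,r_n\to\infty$. Apply Theorem 4.2 with the $L^\theta$ loss. Let
$$\epsilon_n=n^{-1}+\sup_{P\in\mathcal P}\Pr(E_n^c),\qquad K_n=\epsilon_n^{-1/4},$$
so that $\epsilon_n\to0$. Define $\check p_n=\tilde p_n$ if $\|\tilde p_n-\hat p_n\|_\theta\le K_nR_n$, and $\check p_n=\hat p_n$ otherwise.

By the first line of (4.1) and Markov's inequality, $\check p_n=\tilde p_n$ with probability tending to one uniformly over $\mathcal P$. So $\check P_n$ is regular and satisfies (1.1) uniformly. Moreover, for large $n$,
$$\|\check p_n-p\|_\theta\le C\|\hat p_n-p\|_\theta+2Mr_n+n^{-1}+K_nR_n1_{E_n^c},$$
with $C=2$ in general and $C=1$ for $\theta=2$. The last term has root mean square at most $\epsilon_n^{1/4}R_n$. Minkowski's inequality gives the risk bound.

*(c) implies (b).* This is immediate.

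*(b) implies (a).* The experiments $P_{n,g}^{\otimes n}$, $g\in\mathcal G$, are asymptotically normal. The parameter has the continuous linear derivative $g\mapsto(\mu(fg))_{f\in\mathcal F}$. By the convolution theorem [21, Theorem 3.11.2], the limit of a regular estimator has the law of $G+W$, where $G$ is a tight Gaussian element whose covariance is that of the efficient influence functions. Since $\mathcal G$ is dense, these functions are $f-\mu f$. Thus $G$ is a tight version of $G_\mu$. ∎

### 6.5. Proofs of Propositions 5.1 and 5.2

*Proof of Proposition 5.1.* Write $e_j(x)=\cos(2\pi jx)$. For some $c_0>0$, the model contains $1$ and all the densities $1+c_0j^{-s}e_j$. Put
$$\lambda_j=\iint L_n(y,x)e_j(y)e_j(x)\,dx\,dy.$$
The biases of $\hat P_ne_j$ at these two densities differ by $c_0j^{-s}(\lambda_j-1/2)$. By hypothesis,
$$|\lambda_j-1/2|\le Cj^sn^{-1/2}\log(j+2).$$
Hence $\lambda_j\ge1/4$ for $j\le J=\lfloor c_1(\sqrt n/\log n)^{1/s}\rfloor$, with $c_1$ small. Since $s\ge1/2$, we have $J\le n$ for large $n$.

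Now let the sample be uniform. Fix $y$ and put $h_y(x)=\sum_{j\le J}e_j(y)e_j(x)$. Then $\int h_y=0$, $|h_y|\le J$ and $\int h_y^2\le J/2$. With $t=(nJ)^{-1/2}$, the function
$$w=\sqrt{1-t^2h_y^2}+\mathrm i\,t\,h_y$$
has modulus one. Its integral is real and at least $1-1/(2n)$, so $(\int w)^{n-1}\ge1/2$. By independence, for almost every $y$,
$$\begin{aligned}\mathbb E|\hat p_n(y)-1|&\ge\Big|\mathbb E\Big[(\hat p_n(y)-1)\prod_{l=1}^nw(X_l)\Big]\Big|\\&\ge\frac12\Big|\int(L_n(y,x)-1)\,w(x)\,dx\Big|\ \ge\ \frac t2\int L_n(y,x)h_y(x)\,dx.\end{aligned}$$
The last step takes the imaginary part. Integrating in $y$ gives
$$\mathbb E\|\hat p_n-1\|_1\ge\frac t2\sum_{j\le J}\lambda_j\ge\frac18\sqrt{J/n}.\qquad∎$$

*Proof of Proposition 5.2.* Choose $\eta\in(0,1/2)$ with $2(1-\eta)>c$. Let $p_*$ equal $1+\eta$ on $A=[0,1/2)$ and $1-\eta$ elsewhere. Divide $A$ into $N$ equal intervals $A_l$, and let $A_l'=A_l+1/2$. For i.i.d. Bernoulli$(\eta)$ labels $b_l$, let $p_b$ equal $1+b_l$ on $A_l$ and $1-b_l$ on $A'_l$. Draw $b$, and then draw the sample from $p_b$.

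The marginal density of the sample equals $\prod_ip_*(X_i)$ unless two observations fall in the same pair of cells. Its law is therefore within $n^2/N$ of $P_*^{\otimes n}$ in total variation. Given the sample, the labels of the unvisited pairs remain i.i.d. Bernoulli$(\eta)$.

Put $d_l=\tilde P_n(A_l)-\tilde P_n(A_l')$. For fixed $n$, absolute continuity gives $\max_l|d_l|\to0$ almost surely under $P_*^{\otimes n}$ as $N\to\infty$. Choose $N=N_n$ so large that $n^2/N\to0$ and $n\max_l|d_l|\to0$ in probability. Consistency at $p_*$ gives $\sum_ld_l=2\tilde P_n(A)-1\to\eta$ in probability.

Integrating $\tilde p_n-p_b$ against the function equal to $1-2b_l$ on $A_l$ and to $2b_l-1$ on $A_l'$ gives
$$\|\tilde p_n-p_b\|_1\ge\sum_l(1-2b_l)d_l+\frac1N\sum_lb_l.$$
In the first sum, the visited pairs contribute at most $n\max_l|d_l|$. The other pairs have conditional variance at most $\sum_ld_l^2\le\max_l|d_l|$. The right side therefore converges in probability to
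$$(1-2\eta)\eta+\eta=2(1-\eta)\eta,$$
whereas $\|1-p_b\|_1=N^{-1}\sum_lb_l\to\eta$. With $\epsilon=\eta(2-2\eta-c)/2$, the required event has probability tending to one on average over $b$. Choose a suitable $b$ for each $n$. ∎
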